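\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\VN}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bet}{\beta^{(2)}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\coker}{coker}

\title[Ascendant subgroups, means and $L^2$-Betti numbers]{Ascendant Subgroups, Invariant Means and the Vanishing of $L^2$-Betti Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

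\begin{document}

\begin{abstract}
Suppose that a countable group $G$ has an ascendant subgroup $N$ whose $L^2$-Betti numbers are zero below degree $k$. We prove that $\bet_k(H)\geq |G:H|\,\bet_k(G)$ for every subgroup $H$ containing $N$. This answers a question of Hillman, in all degrees; S\'anchez-Peralta had treated subnormal subgroups of depth at most two. In fact it suffices that $N$ preserve a mean on $G/H$, and this condition is also necessary once coefficients in arbitrary modules are allowed. We further replace normality by a summability condition on intersections of conjugates. This extends to all degrees the theorem of Peterson and Thom on ws-normal subgroups, and it strengthens a criterion of Bader, Furman and Sauer.
\end{abstract}

\maketitle

\section{Introduction}

If $H$ has finite index in a countable group $G$, then $\bet_k(H)=|G:H|\,\bet_k(G)$. We study when the inequality
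\begin{equation}\label{eq:index}
\bet_k(H)\geq |G:H|\,\bet_k(G)
\end{equation}
survives for infinite index. With the convention $\infty\cdot 0=0$, it then says that $\bet_k(G)$ is zero as soon as $\bet_k(H)$ is finite. Gaboriau proved this for $k=1$ and $H$ infinite and normal \cite[Th\'eor\`eme 6.8]{Gab02}. Sauer and Thom \cite{ST10} proved it for all $k$ when $H$ is normal and has zero $L^2$-Betti numbers below degree $k$. S\'anchez-Peralta \cite[Theorem 1.2]{SP25} showed that it is enough for $H$ to contain such a normal subgroup $N$, the case $k=1$ being due to Peterson and Thom \cite{PT11}.

In connection with work of Elkalla on $3$-manifold groups, Hillman asked whether $N$ may be subnormal (see \cite[Section 1]{SP25}). Precisely, must $\bet_1(G)$ vanish if $G$ is finitely generated and has a finitely generated subgroup of infinite index containing an infinite subnormal subgroup of $G$? For subnormal $N$, S\'anchez-Peralta obtained \eqref{eq:index} without the factor $|G:H|$, and he obtained the full inequality when $N$ has depth at most two \cite[Theorem 1.3 and Corollary 1.4]{SP25}.

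Our first result answers the question in every degree. The depth may even be transfinite: $N$ is \emph{ascendant} if it is joined to $G$ by a well-ordered ascending series in which each term is normal in the next. Moreover, $H$ need not contain $N$.

\begin{thm}\label{thm:hillman}
Let $G$ be a countable group, $k$ a positive integer and $N$ an ascendant subgroup with $\bet_i(N)=0$ for $0\leq i\leq k-1$. Let $H$ be an infinite index subgroup with $\bet_k(H)<\infty$. If $N\leq H$, or more generally if $N$ preserves a mean on $G/H$, then $\bet_i(G)=0$ for $0\leq i\leq k$.
\end{thm}

The case where $H=N$ and $\bet_k(N)=0$ was known \cite[Theorem 2.3]{Hil02}. Taking $H=1$ and inducting on $k$ gives back the theorem of Cheeger and Gromov \cite{CG86} on groups with an infinite amenable normal subgroup.

It is natural to ask exactly which relative position of $N$ and $H$ makes such a criterion work. There is a complete answer if, as in \cite[Theorem 1.1]{SP25}, one allows coefficients. For a left $\C[G]$-module $M$ and a subgroup $K\leq G$ with group von Neumann algebra $\VN(K)$, put
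\[
\bet_i(K;M)=\dim_{\VN(K)}\Tor_i^{\C[K]}(\VN(K),M).
\]
Thus $\bet_i(K)=\bet_i(K;\C)$.

\begin{thm}\label{thm:iff}
Let $G$ be a countable group, $N$ an ascendant subgroup and $H$ an arbitrary subgroup. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $N$ preserves a mean on $G/H$.
\item For every $k\geq 0$ and every left $\C[G]$-module $M$ such that $\bet_i(N;M)=0$ for $0\leq i\leq k-1$, we have
\[
\bet_k(H;M)\geq |G:H|\,\bet_k(G;M).
\]
\item Every left $\C[G]$-module $M$ with $\bet_0(N;M)=\bet_1(H;M)=0$ satisfies $\bet_1(G;M)=0$.
\end{enumerate}
The same holds if each term of the series from $N$ to $G$ is only commensurated or co-amenable in the next.
\end{thm}

When $H=N$ is normal and acts trivially on $M$, statement (ii) gives \cite[Theorem 1.1]{SP25}. The necessity of (i) concerns the criterion for all modules. We do not claim it for the single module $M=\C$.

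Normality has also been weakened in another direction. A subgroup $K\leq L$ is \emph{s-normal} if $K\cap lKl^{-1}$ is infinite for all $l\in L$, and an infinite subgroup is \emph{ws-normal} if an ascending series of s-normal inclusions joins it to the whole group. Peterson and Thom proved \eqref{eq:index} for $k=1$ and $H$ ws-normal \cite[Theorem 5.12]{PT11}. In higher degrees, Bader, Furman and Sauer \cite[Theorem 1.3]{BFS14} proved that $\bet_k(G)=0$ if all intersections of $j+1$ conjugates of $H$ have zero $i$th $L^2$-Betti number whenever $i+j\leq k$. Their hypothesis includes $\bet_k(H)=0$.

Both results, and the positive statements above, follow from one theorem. For $K\leq L\leq G$ set
\[
\Sigma_k(K,L;M)=\sum_{j=1}^{k}\ \sum_{\omega}\bet_{k-j}(L_\omega;M).
\]
In the inner sum, $\omega$ runs over representatives of the $L$-orbits of $(j+1)$-tuples of distinct points of $L/K$. The stabilizer $L_\omega$ is an intersection of $j+1$ conjugates of $K$.

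\begin{thm}\label{thm:general}
Let $G$ be a countable group, $M$ a left $\C[G]$-module and $k\geq 0$. Let $(N_\alpha)_{\alpha\leq\gamma}$ be an ascending series from $N$ to $G$. Suppose that for each $\alpha<\gamma$, either $\Sigma_k(N_\alpha,N_{\alpha+1};M)$ is finite or $N_\alpha$ is co-amenable in $N_{\alpha+1}$. Then
\[
\bet_k(H;M)\geq |G:H|\,\bet_k(G;M)
\]
for every subgroup $H$ such that $N$ preserves a mean on $G/H$.
\end{thm}

An s-normal inclusion has $\Sigma_1(K,L;\C)=0$, so this contains the theorem of Peterson and Thom. The case $N=G$ gives \eqref{eq:index} for every co-amenable subgroup and every $k$; for normal subgroups this is \cite[Th\'eor\`eme 6.6]{Gab02}. A series of length one turns the vanishing hypotheses of Bader, Furman and Sauer into a finiteness hypothesis on the line $i+j=k$ alone.

\begin{cor}\label{cor:sum}
Let $H$ be an infinite index subgroup of a countable group $G$. If $\bet_k(H)+\Sigma_k(H,G;\C)$ is finite, then $\bet_k(G)=0$.
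\end{cor}

As in \cite{PT11,SP25}, we exploit the infinite index through the Bernoulli shift over $G/H$, which has $H$-invariant sets of arbitrarily small positive measure. We do not use subgroupoids. We show instead that the $k$th homology of $G$ is generated, up to dimension zero, by the homology of $N$ cut down by \emph{any} $N$-invariant set whose translates cover the space. Because it refers to all such sets, this property passes along ascending series. The implication (iii)$\Rightarrow$(i) of Theorem \ref{thm:iff} adapts a construction of Bartholdi \cite{Bar19}.

\subsection*{Organization of the paper}

Section \ref{sec:prelim} collects background and notation. In Section \ref{sec:ample} we define the property just described and establish it under the summability condition. In Section \ref{sec:general} we bring in invariant means and prove Theorem \ref{thm:general}. Theorems \ref{thm:hillman} and \ref{thm:iff} are proved in Section \ref{sec:iff}. Section \ref{sec:further} contains an application to direct products, examples limiting further generalization, and an analogue in arbitrary characteristic.

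\section{Preliminaries}\label{sec:prelim}

All groups are countable, and modules are left modules unless we say otherwise. We keep the convention $0\cdot\infty=0$.

\subsection{Series and means}

An \emph{ascending series} from $N$ to $G$ is an increasing family of subgroups $(N_\alpha)_{\alpha\leq\gamma}$, indexed by ordinals, with $N_0=N$, $N_\gamma=G$ and $N_\lambda=\bigcup_{\alpha<\lambda}N_\alpha$ for limit ordinals $\lambda$.

A \emph{mean} on a set $\Omega$ is a positive unital linear functional on $\ell^\infty(\Omega)$. A subgroup $K\leq L$ is \emph{co-amenable} if $L$ preserves a mean on $L/K$. It is \emph{commensurated} if $K\cap lKl^{-1}$ has finite index in $K$ for all $l\in L$. If $N\leq H$, then $N$ preserves the point mass at $H\in G/H$.

\subsection{Von Neumann dimension}

Let $\A$ be a von Neumann algebra with a faithful normal tracial state $\tau$. L\"uck's dimension of an $\A$-module is the supremum of the dimensions of its finitely generated projective submodules, and $\dim_\A\A p=\tau(p)$ for a projection $p$. It is additive on short exact sequences, and the dimension of a directed union is the supremum of the dimensions \cite[Theorem 6.7]{Luc02}. In particular, modules of dimension zero are closed under subquotients, sums and directed colimits.

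We call a homomorphism \emph{$\dim$-surjective} if its cokernel has dimension zero. A composite of $\dim$-surjective maps is $\dim$-surjective. If $\psi\circ\phi$ is $\dim$-surjective, then so is $\psi$.

\begin{prop}[{\cite{Sau05}; see also \cite[Section 2]{SP25}}]\label{prop:flat}
If $\B\subseteq\A$ is a unital trace-preserving inclusion of finite von Neumann algebras, then the functor $\A\otimes_\B-$ is exact and preserves dimension.
\end{prop}

For a $\C[G]$-module $M$, the number $\bet_i(K;M)$ depends only on the conjugacy class of $K$ in $G$. If $K'\leq K$ has finite index, then $\VN(K)\cong\VN(K')\otimes_{\C[K']}\C[K]$, and restriction to $\VN(K')$ multiplies dimensions by the index (see \cite[Theorem 6.54(6)]{Luc02} and its proof). Hence
\begin{equation}\label{eq:mult}
\bet_i(K';M)=|K:K'|\,\bet_i(K;M).
\end{equation}

\subsection{Crossed products}\label{subsec:crossed}

From here to the end of Section \ref{sec:general} we fix $G$, a $\C[G]$-module $M$ and a free resolution $P_\bullet$ of $M$. For $K\leq G$ and a right $\C[K]$-module $B$ we write
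\[
T_i(K,B)=H_i(B\otimes_{\C[K]}P_\bullet)=\Tor_i^{\C[K]}(B,M).
\]
This is functorial in $B$ and in inclusions of subgroups. It commutes with direct sums in $B$ and with directed unions of pairs $(K,B)$.

By a \emph{$G$-space} we mean a standard probability space $(X,\mu)$ with a measure preserving action of $G$, not necessarily free. Let $\A=\A_X$ be the von Neumann algebra $L^\infty(X)\rtimes G$. It is generated by $L^\infty(X)$ and $G$, and for $a\in L^\infty(X)$ we have $(gag^{-1})(z)=a(g^{-1}z)$ and $\tau(ag)=\delta_{g,1}\int a\,d\mu$. An unadorned $\dim$ refers to the crossed product in use.

Let $K\leq L\leq G$ and let $e=\chi_E\in L^\infty(X)$ be a $K$-invariant projection. We always choose the set $E$ to be $K$-invariant. Then $\A e$ is an $\A$-$\C[K]$-bimodule. For $x=lK\in L/K$ put $E_x=lE$ and $e_x=lel^{-1}$, and let
\[
e^L=\bigvee_{x\in L/K}e_x.
\]
Consider the $\A$-$\C[L]$-bimodule
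\[
C(e)=\bigoplus_{x\in L/K}\A e_x[x],\qquad (a[x])\cdot l=al\,[l^{-1}x],
\]
and the bimodule map $\varepsilon\colon C(e)\to\A e^L$ given by $a[x]\mapsto a$. The map $a\otimes l\mapsto al[l^{-1}K]$ identifies $\A e\otimes_{\C[K]}\C[L]$ with $C(e)$. Therefore
\begin{equation}\label{eq:shapiro}
T_i(L,C(e))\cong T_i(K,\A e).
\end{equation}
Under this isomorphism, $\varepsilon$ induces the map $T_i(K,\A e)\to T_i(L,\A e^L)$ coming from the inclusions.

\begin{lem}\label{lem:basic}
With this notation, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\dim T_i(K,\A e)=\tau(e)\,\bet_i(K;M)$.
\item If $B\subseteq B'$ are $\A$-$\C[K]$-bimodules and $\dim B'/B=0$, then the map $T_i(K,B)\to T_i(K,B')$ is $\dim$-surjective.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The case $e=0$ is trivial, and the case $e=1$ follows from Proposition \ref{prop:flat}. In general, $e$ commutes with $\VN(K)\subseteq\A$, and $\tau(be)=\tau(b)\tau(e)$ for $b\in\VN(K)$. So for $e\neq 0,1$ the subalgebra $\B=\VN(K)e\oplus\VN(K)(1-e)$ is a product of two copies of $\VN(K)$, with weights $\tau(e)$ and $1-\tau(e)$. Regarding an $\VN(K)$-module as a $\B$-module through the first factor multiplies its dimension by $\tau(e)$. Thus $\dim_\B T_i(K,\B e)=\tau(e)\bet_i(K;M)$. Now apply Proposition \ref{prop:flat}, using $\A e=\A\otimes_\B\B e$.

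(ii) The cokernel embeds in $T_i(K,B'/B)$, which is a subquotient of a direct sum of copies of $B'/B$.
\end{proof}

\section{Homological Features of Ample Subgroups}\label{sec:ample}

\begin{defn}
For $K\leq L\leq G$, a $G$-space $X$ and a $K$-invariant projection $e\in L^\infty(X)$, put
\[
c_k(K,L,e)=\dim\coker\big(T_k(K,\A e)\to T_k(L,\A e^L)\big).
\]
We say that $K$ is \emph{$k$-ample} in $L$ if $c_k(K,L,e)=0$ for all such $X$ and $e$.
\end{defn}

\begin{rem}\label{rem:base}
The number $c_k(K,L,e)$ does not change when $X$ is replaced by a product $X\times Y$ of $G$-spaces and $e$ by its pullback. Indeed, the new map is obtained from the old one by applying $\A_{X\times Y}\otimes_{\A_X}-$, and Proposition \ref{prop:flat} applies.
\end{rem}

We first check that ampleness passes along series.

\begin{prop}\label{prop:series}
Let $(N_\alpha)_{\alpha\leq\gamma}$ be an ascending series from $N$ to $G$. If $N_\alpha$ is $k$-ample in $N_{\alpha+1}$ for all $\alpha<\gamma$, then $N$ is $k$-ample in $G$.
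\end{prop}

\begin{proof}
Fix $X$ and an $N$-invariant projection $e$, and put $e_\alpha=e^{N_\alpha}$. We show by transfinite induction that
\[
\rho_\alpha\colon T_k(N,\A e)\to T_k(N_\alpha,\A e_\alpha)
\]
is $\dim$-surjective. The map $\rho_0$ is the identity. Since $(e_\alpha)^{N_{\alpha+1}}=e_{\alpha+1}$, the map $\rho_{\alpha+1}$ is the composite of $\rho_\alpha$ and a map which is $\dim$-surjective by hypothesis.

Let $\lambda$ be a limit ordinal, and consider the $\A$-$\C[N_\lambda]$-bimodule $J=\bigcup_{\alpha<\lambda}\A e_\alpha$. The cokernel of $T_k(N,\A e)\to T_k(N_\lambda,J)$ is the directed colimit of the modules $\coker\rho_\alpha$ for $\alpha<\lambda$, so it has dimension zero. Moreover, $\dim J=\sup_{\alpha<\lambda}\tau(e_\alpha)=\tau(e_\lambda)$. Hence $T_k(N_\lambda,J)\to T_k(N_\lambda,\A e_\lambda)$ is $\dim$-surjective by Lemma \ref{lem:basic}(ii), and so is $\rho_\lambda$.
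\end{proof}

The next estimate is a weighted counterpart of the dimension shifting in \cite{BFS14}. Over a point $z\in X$, it uses the full simplex on the set $\{x\in L/K: z\in E_x\}$.

\begin{lem}\label{lem:simplex}
We have $c_k(K,L,e)\leq\tau(e)\,\Sigma_k(K,L;M)$.
\end{lem}

\begin{proof}
Let $\Omega_j$ be the set of $(j+1)$-tuples of distinct points of $\Omega=L/K$. For $\omega=(x_0,\dots,x_j)\in\Omega_j$ put $e_\omega=e_{x_0}\cdots e_{x_j}$. Define
\[
D_j=\bigoplus_{\omega\in\Omega_j}\A e_\omega[\omega],\qquad (a[\omega])\cdot l=al\,[l^{-1}\omega].
\]
Let $C_j$ be the quotient of $D_j$ in which permuting the entries of $\omega$ multiplies $a[\omega]$ by the sign of the permutation. Antisymmetrization shows that $C_j$ is a direct summand of $D_j$ as a bimodule. Applying \eqref{eq:shapiro} and Lemma \ref{lem:basic}(i) to each orbit in $\Omega_j$, we get
\begin{equation}\label{eq:Cj}
\dim T_i(L,C_j)\leq\sum_{\omega\in L\backslash\Omega_j}\tau(e_\omega)\bet_i(L_\omega;M)\leq\tau(e)\sum_{\omega\in L\backslash\Omega_j}\bet_i(L_\omega;M).
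\end{equation}

Note that $C_0=C(e)$, and put $J=\varepsilon(C_0)=\sum_x\A e_x$. If $\omega'$ is a face of $\omega$, then $\A e_\omega\subseteq\A e_{\omega'}$. So the usual alternating sum of faces defines a complex of bimodules
\begin{equation}\label{eq:res}
\cdots\to C_2\to C_1\to C_0\xrightarrow{\ \varepsilon\ }J\to 0.
\end{equation}

We claim that \eqref{eq:res} is exact. As a complex of left $\A$-modules, it is the directed union of the analogous complexes built on the finite subsets $F\subseteq\Omega$. Fix $F$. For $I\subseteq F$ put $q_I=\prod_{x\in I}e_x\prod_{x\in F\setminus I}(1-e_x)$. These projections are pairwise orthogonal. For $\omega$ with entries in $F$ we have
\[
\A e_\omega=\bigoplus_{I\supseteq\omega}\A q_I,\qquad\text{and}\qquad \sum_{x\in F}\A e_x=\bigoplus_{I\neq\emptyset}\A q_I.
\]
Hence the complex built on $F$ is the direct sum, over non-empty $I\subseteq F$, of $\A q_I$ tensored over $\C$ with the augmented chain complex of the simplex on $I$. Each summand is exact, which proves the claim.

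Let $Z_{-1}=J$, and for $j\geq0$ let $Z_j$ be the kernel of the map leaving $C_j$ in \eqref{eq:res}. The short exact sequences $0\to Z_j\to C_j\to Z_{j-1}\to 0$ show that the cokernel of $T_k(L,C_0)\to T_k(L,J)$ embeds in $T_{k-1}(L,Z_0)$. They also give
\[
\dim T_{k-j}(L,Z_{j-1})\leq\dim T_{k-j}(L,C_j)+\dim T_{k-j-1}(L,Z_j)
\]
for $1\leq j\leq k$, where $T_{-1}=0$. So this cokernel has dimension at most $\sum_{j=1}^k\dim T_{k-j}(L,C_j)$. Finally, $\dim J=\tau(e^L)$, so $T_k(L,J)\to T_k(L,\A e^L)$ is $\dim$-surjective by Lemma \ref{lem:basic}(ii). The result follows from \eqref{eq:shapiro} and \eqref{eq:Cj}.
\end{proof}

When the index is infinite, we can make $\tau(e)$ small without changing $e^L$.

\begin{prop}\label{prop:thin}
If $|L:K|$ is infinite and $\Sigma_k(K,L;M)$ is finite, then $K$ is $k$-ample in $L$.
\end{prop}

\begin{proof}
Fix $X$ and a $K$-invariant projection $e=\chi_E$. Let $n(z)$ be the number of $x\in L/K$ with $z\in E_x$, and let $Z=\{z:0<n(z)<\infty\}$. Both $n$ and $Z$ are $L$-invariant. Thus
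\[
\mu(Z)=\sum_{x\in L/K}\int_{E_x\cap Z}\frac{d\mu}{n}
\]
is a sum of infinitely many equal terms, and so $\mu(Z)=0$. In other words, almost every point of $LE$ lies in $E_x$ for infinitely many $x$.

By Remark \ref{rem:base} we may pass to $X\times Y$, where $Y=[0,1]^{G/K}$ has the product Lebesgue measure and the shift action. For $0<t<1$, let $e'$ be the characteristic function of $\{(z,y):z\in E,\ y(K)\leq t\}$. It is $K$-invariant, $e'\leq e$ and $\tau(e')\leq t$. The coordinates of $y$ are independent, so the previous paragraph gives $(e')^L=e^L$. The map $T_k(K,\A e')\to T_k(L,\A e^L)$ factors through $T_k(K,\A e)$. By Lemma \ref{lem:simplex},
\[
c_k(K,L,e)\leq c_k(K,L,e')\leq t\,\Sigma_k(K,L;M).
\]
Let $t$ tend to $0$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

An invariant mean provides approximate sections of $\varepsilon$ which are equivariant up to an error of small dimension. We build them with two standard devices: Day's convexity argument, and the choice of a point in a F{\o}lner set by independent random labels.

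\begin{prop}\label{prop:mean}
Let $K$ and $N$ be subgroups of $L\leq G$, and suppose that $N$ preserves a mean on $\Omega=L/K$. Let $X$ be a $G$-space and $e\in L^\infty(X)$ a $K$-invariant projection. Put $Y=[0,1]^{G/K\times\N}$ and $\A=\A_{X\times Y}$. Then there is an $N$-invariant projection $f\in L^\infty(X)$ with $f^L=e^L$ such that the map
\[
T_k(N,C_f)\to T_k(N,\A f)
\]
induced by $\varepsilon$ is $\dim$-surjective for every $k$. Here $C_f$ is the $\A$-$\C[N]$-subbimodule $\bigoplus_{x\in\Omega}\A e_xf[x]$ of $C(e)$.
\end{prop}

\begin{proof}
Write $e=\chi_E$ and let $\mathfrak m$ be the mean. Define $h\in L^\infty(X)$ by
\[
\int h\phi\,d\mu=\mathfrak m\Big(x\mapsto\int e_x\phi\,d\mu\Big),\qquad\phi\in L^1(X).
\]
The function $h$ is non-negative and $N$-invariant, and we choose an $N$-invariant representative. Put $U=\{h>0\}$ and $f=\chi_U$. For every $L$-invariant measurable set $Z$ we have $\int_Zh\,d\mu=\mu(E\cap Z)$. So $Z\cap U$ is null if and only if $Z\cap E$ is null. This means that $f^L=e^L$.

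\begin{claim}\label{claim:choice}
Let $S\subseteq N$ be finite with $1\in S$, and let $\delta>0$. There is a partially defined measurable map $\pi\colon U\times Y\to\Omega$ with finite image such that:
\begin{enumerate}[label=(\alph*)]
\item $z\in E_{\pi(z,y)}$ whenever $\pi(z,y)$ is defined;
\item for each $l\in S$ there is a set $W_l\subseteq U\times Y$ of measure at most $3\delta$ such that, on $(U\times Y)\setminus W_l$, both $\pi(lz,ly)$ and $l\pi(z,y)$ are defined and they are equal.
\end{enumerate}
\end{claim}

\begin{proof}
Choose $\eta>0$ with $\mu(\{0<h<2\eta\})<\delta$. For a finitely supported probability measure $\nu$ on $\Omega$, put $h_\nu=\sum_x\nu(x)e_x$. Take a net of such measures converging weak$^*$ to $\mathfrak m$. Along it, $h_\nu\to h$ weakly in $L^1(X)$, and $l^{-1}\nu-\nu\to 0$ weakly in $\ell^1(\Omega)$ for $l\in S$. A convex subset of $L^1(X)\oplus\ell^1(\Omega)^S$ has the same weak and norm closures. Hence some $\nu$ satisfies
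\[
\|h_\nu-h\|_1<\eta\delta\qquad\text{and}\qquad\|l^{-1}\nu-\nu\|_1<\eta\delta\quad(l\in S).
\]
We may assume that $\nu$ has rational values, with common denominator $d$. Put
\[
F=\{(x,i)\in\Omega\times\N:1\leq i\leq d\nu(x)\}.
\]
Then $|F\triangle l^{-1}F|<d\eta\delta$ for $l\in S$.

For a finite set $F'\subseteq\Omega\times\N$ and $z\in U$, let $F'(z)=\{(x,i)\in F':z\in E_x\}$. Discard the invariant null set of those $y$ having two equal coordinates. When $F'(z)\neq\emptyset$, let $\pi_{F'}(z,y)$ be the $\Omega$-coordinate of the point of $F'(z)$ at which $y$ is smallest. Set $\pi=\pi_F$. Then (a) holds, and for $l\in N$ we have
\[
\pi(lz,ly)=l\,\pi_{l^{-1}F}(z,y).
\]

By the choice of $\eta$ and Markov's inequality, $|F(z)|=d\,h_\nu(z)\geq d\eta$ for all $z\in U$ outside a set of measure at most $2\delta$. Fix such a $z$, and fix $l\in S$. The point of $(F\cup l^{-1}F)(z)$ at which $y$ is smallest is uniformly distributed, so it lies in $F\triangle l^{-1}F$ with probability at most $\delta$. When it does not, $\pi_F(z,y)$ and $\pi_{l^{-1}F}(z,y)$ are defined and equal. This proves (b).
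\end{proof}

Given $\pi$ as in the claim, let $p_x\leq e_xf$ be the characteristic function of $\pi^{-1}(x)$. Define a left $\A$-linear map
\[
\sigma\colon\A f\to C_f,\qquad\sigma(a)=\sum_xap_x[x].
\]
For $a\in\A f$ and $l\in S$ we have
\begin{equation}\label{eq:errors}
\begin{aligned}
a-\varepsilon\sigma(a)&=a\Big(f-\sum_xp_x\Big),\\
\sigma(al)-\sigma(a)l&=al\sum_x\big(p_x-l^{-1}p_{lx}l\big)[x].
\end{aligned}
\end{equation}
The function $f-\sum_xp_x$ vanishes outside $W_1$, and each $p_x-l^{-1}p_{lx}l$ vanishes outside $W_l$. So the image of each map in \eqref{eq:errors} lies in a quotient of some $\A\chi_{W_l}$, and hence has dimension at most $3\delta$.

Now take a class in $T_k(N,\A f)$. After choosing $\C[N]$-bases of $P_k$ and $P_{k-1}$, we may represent it by a row $c\in(\A f)^n$ with $cA=0$. Here $A\in\Mat_{n\times r}(\C[N])$ is the matrix of the differential on the finitely many basis elements involved (with $r=0$ if $k=0$). Let $S$ consist of $1$ and the supports of the entries of $A$. Given $\delta>0$, take $\sigma$ as above and apply it to rows entrywise. Consider the $\A$-linear map
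\[
\Phi\colon\A c\to(\A f)^n\oplus C_f^{\,r},\qquad\Phi(w)=\big(w-\varepsilon\sigma(w),\ \sigma(wA)-\sigma(w)A\big).
\]
By \eqref{eq:errors}, its image has dimension at most $3\delta(n+nr|S|)$.

If $\Phi(w)=0$, then $\sigma(w)$ is a cycle in $C_f\otimes_{\C[N]}P_k$ which $\varepsilon$ maps to $w$. So the submodule generated by the class of $c$ in the cokernel of $T_k(N,C_f)\to T_k(N,\A f)$ is a quotient of $\A c/\ker\Phi$. Since $n$, $r$ and $S$ do not depend on $\delta$, this submodule has dimension zero. The cokernel is the sum of such submodules, so it has dimension zero too.
\end{proof}

\begin{cor}\label{cor:coamenable}
If $K$ is co-amenable in $L$, then $K$ is $k$-ample in $L$ for every $k$.
\end{cor}

\begin{proof}
Take $N=L$ in Proposition \ref{prop:mean}. Then $f=f^L=e^L$ and $C_f=C(e)$. Conclude by \eqref{eq:shapiro} and Remark \ref{rem:base}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
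Finite index subgroups are co-amenable. So each $N_\alpha$ is $k$-ample in $N_{\alpha+1}$, by Proposition \ref{prop:thin} or Corollary \ref{cor:coamenable}. By Proposition \ref{prop:series}, $N$ is $k$-ample in $G$.

Let $X$ be a $G$-space and $e\in L^\infty(X)$ an $H$-invariant projection with $e^G=1$. Apply Proposition \ref{prop:mean} with $K=H$ and $L=G$. We get an $N$-invariant projection $f$ with $f^G=1$, and a commutative square
\[
\begin{array}{ccc}
T_k(N,C_f)&\longrightarrow&T_k(N,\A f)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
T_k(G,C(e))&\longrightarrow&T_k(G,\A).
\end{array}
\]
The top map is $\dim$-surjective by that proposition, and the right one by ampleness. Hence the bottom map is $\dim$-surjective. By \eqref{eq:shapiro} and Lemma \ref{lem:basic}(i),
\[
\bet_k(G;M)\leq\tau(e)\,\bet_k(H;M).
\]

If $|G:H|$ is finite, take $X=G/H$ with the uniform measure and $e=\chi_{\{H\}}$. If it is infinite, take $X=[0,1]^{G/H}$ and let $e$ be the characteristic function of $\{z:z(H)\leq t\}$, where $0<t<1$. Then $e^G=1$, so $\bet_k(G;M)\leq t\,\bet_k(H;M)$ for all such $t$. Thus either $\bet_k(G;M)=0$ or $\bet_k(H;M)=\infty$.
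\end{proof}

Corollary \ref{cor:sum} is the case $M=\C$, $N_0=H$ and $N_1=G$.

\section{Proofs of Theorems \ref{thm:hillman} and \ref{thm:iff}}\label{sec:iff}

We first construct the modules that detect the absence of an invariant mean. The next lemma is a version for coset spaces of the linear cellular automaton in \cite[Section 2]{Bar19}. The set system and the counting argument are Bartholdi's.

Put $B=\VN(H)\otimes_{\C[H]}\C[G]$. This right $\C[G]$-module contains $\C[G]$, and $\Tor_i^{\C[G]}(B,M)=\Tor_i^{\C[H]}(\VN(H),M)$ for every $\C[G]$-module $M$.

\begin{lem}\label{lem:matrix}
Let $N$ and $H$ be subgroups of $G$ such that $N$ preserves no mean on $G/H$. Then there are $r\geq 1$ and $A\in\Mat_{(r+1)\times r}(\C[N])$ such that:
\begin{enumerate}[label=(\roman*)]
\item right multiplication by $A$ is an injective map $B^{r+1}\to B^r$;
\item the matrix $A'$ formed by the first $r$ rows of $A$ is invertible over $\VN(N)$.
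\end{enumerate}
\end{lem}

\begin{proof}
The right action of $N$ on $H\backslash G$ preserves no mean, so it has no F{\o}lner sequence. Thus there are $\epsilon>0$ and a finite set $S_0\subseteq N$ containing $1$ such that $|FS_0|\geq(1+\epsilon)|F|$ for all finite $F\subseteq H\backslash G$. Choose $m$ with $(1+\epsilon)^m>1+m\log|S_0|$, and put $S=S_0^m$ and $s=|S|$. For every non-empty finite $F$,
\begin{equation}\label{eq:expand}
|FS|>(1+\log s)|F|.
\end{equation}

Let $R$ be the set of pairs $c$ consisting of a permutation of $S$ and one of its orbits $S_c\subseteq S$. A random permutation of $S$ has on average $1+\frac12+\dots+\frac1s$ orbits, so
\[
r:=|R|\leq s!\,(1+\log s).
\]
If $t\in I\subseteq S$, the orbit of $t$ under a random permutation avoids $I\setminus\{t\}$ with probability $1/|I|$ (see \cite[Lemma 2.1]{Bar19}). Hence, for every non-empty $I\subseteq S$, exactly $s!$ elements $c\in R$ satisfy $|S_c\cap I|=1$.

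Given column vectors $v_{t,c}\in\C^{r+1}$ for $c\in R$ and $t\in S_c$, let $A$ be the matrix whose column of index $c$ is $\sum_{t\in S_c}v_{t,c}\,t$. Condition (ii) is an open condition on these vectors. It holds for some choice, since we can make $A'$ diagonal with group elements on the diagonal. The choices for which any $r+1$ of the vectors are linearly independent are dense. So we may assume both this independence and (ii).

To prove (i), write $B=\bigoplus_{x\in H\backslash G}B_x$, where $B_{Hg}=\VN(H)\otimes g$. Then $B_xg=B_{xg}$. Suppose that $bA=0$ for some non-zero $b=\sum_xb_x$ with $b_x\in B_x^{r+1}$. Let $F=\{x:b_x\neq 0\}$. For $y\in FS$, the set $I_y=\{t\in S:yt^{-1}\in F\}$ is non-empty. The $B_y$-component of the entry of $bA$ of index $c$ is
\[
\sum_{t\in S_c\cap I_y}(b_{yt^{-1}}v_{t,c})\,t=0.
\]
Each pair $(y,c)$ with $|S_c\cap I_y|=1$ therefore gives a triple $(x,t,c)$ with $x\in F$, $xt=y$ and $b_xv_{t,c}=0$. Distinct pairs give distinct triples. By \eqref{eq:expand}, the number of such pairs is $s!\,|FS|>r|F|$. Hence some $x\in F$ satisfies $b_xv_{t,c}=0$ for at least $r+1$ pairs $(t,c)$. These vectors span $\C^{r+1}$, so $b_x=0$, a contradiction.
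\end{proof}

\begin{prop}\label{prop:converse}
Let $N$ and $H$ be subgroups of $G$ such that $N$ preserves no mean on $G/H$. Then there is a $\C[G]$-module $M$ with
\[
\bet_0(N;M)=0,\qquad\bet_i(H;M)=0\ \text{ for all }i\geq 1,\qquad\bet_1(G;M)\geq 1.
\]
\end{prop}

\begin{proof}
Take $A$ and $A'$ from Lemma \ref{lem:matrix}, and put
\[
Q=\C[G]^r/\C[G]^{r+1}A,\qquad Q'=\C[G]^r/\C[G]^rA'.
\]
Since $\C[G]\subseteq B$, the matrix $A$ is injective on $\C[G]^{r+1}$, so it gives a free resolution of $Q$ of length one. It follows that $\Tor_2^{\C[G]}(\VN(G),Q)=0$ and that $\Tor_i^{\C[G]}(B,Q)=0$ for $i\geq 1$. Also $\bet_1(G;Q)\geq 1$, since this is the dimension of the kernel of a map $\VN(G)^{r+1}\to\VN(G)^r$.

Let $q\in Q'$ be the class of the last row of $A$. Injectivity of $A$ gives an exact sequence
\[
0\to\C[G]\xrightarrow{1\mapsto q}Q'\to Q\to 0.
\]
The element $q$ lies in the image of the $\C[N]$-module $\C[N]^r/\C[N]^rA'$. That module is killed by $\VN(N)\otimes_{\C[N]}-$, because $A'$ is invertible over $\VN(N)$. Hence $1\otimes q=0$ in $\VN(N)\otimes_{\C[N]}Q'$.

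Put $M_0=Q$. Given $M_j$, let $M_{j+1}$ be the pushout of
\[
M_j\longleftarrow\bigoplus_{m\in M_j}\C[G]\longrightarrow\bigoplus_{m\in M_j}Q'.
\]
Here the generator of index $m$ is sent to $m$ on the left, and to the corresponding copy of $q$ on the right. The right map is injective, so we get exact sequences
\begin{equation}\label{eq:tower}
0\to M_j\to M_{j+1}\to\bigoplus_{m\in M_j}Q\to 0.
\end{equation}

Let $M=\bigcup_jM_j$. Every element of $M$ is the image of $q$ under a homomorphism $Q'\to M$, so $\VN(N)\otimes_{\C[N]}M=0$. By \eqref{eq:tower} and induction, $\Tor_i^{\C[G]}(B,M_j)=0$ for all $i\geq1$ and all $j$, and the same follows for $M$. Finally, \eqref{eq:tower} shows that the maps
\[
\Tor_1^{\C[G]}(\VN(G),M_j)\to\Tor_1^{\C[G]}(\VN(G),M_{j+1})
\]
are injective. Therefore $\bet_1(G;M)\geq\bet_1(G;Q)\geq 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Let $(N_\alpha)_{\alpha\leq\gamma}$ be an ascending series from $N$ to $G$ in which each term is commensurated or co-amenable in the next. This includes the ascendant case. Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{prop:converse}.

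We prove that (i) implies (ii) by induction on $k$, for all groups at once. For $i<k$, apply the statement in degree $i$ to the ambient group $N_\alpha$, with both subgroups equal to $N$. It gives
\[
\bet_i(N_\alpha;M)\leq\bet_i(N;M)=0.
\]
Suppose that $N_\alpha$ is commensurated in $N_{\alpha+1}$. Then each stabilizer occurring in $\Sigma_k(N_\alpha,N_{\alpha+1};M)$ has finite index in a conjugate of $N_\alpha$. By \eqref{eq:mult}, this sum is zero; for $k=0$ it is empty. Thus Theorem \ref{thm:general} applies and gives (ii) in degree $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hillman}]
Use Theorem \ref{thm:iff}(ii) with $M=\C$. In degree $k$ apply it to $H$. In lower degrees apply it with $N$ in place of $H$.
\end{proof}

\begin{rem}
Take $N=G$ in Theorem \ref{thm:general} and Proposition \ref{prop:converse}. We find that $H$ is co-amenable if and only if $\bet_k(H;M)\geq|G:H|\,\bet_k(G;M)$ for all $k$ and all $M$. For $H=1$ this is not new. One direction is L\"uck's dimension-flatness theorem \cite[Theorem 6.37]{Luc02}, and the other follows directly from \cite{Bar19}.
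\end{rem}

\section{Further Vanishing Criteria}\label{sec:further}

\subsection{Direct products}

The next application uses series with non-normal steps in higher degree. Its finiteness hypothesis holds, for example, if $H$ is of type $\mathrm{FP}_k(\mathbb Q)$.

\begin{cor}
Let $G=G_1\times\dots\times G_k$, where $\bet_1(G_i)>0$ for all $i$. Let $H\leq G$ contain a ws-normal subgroup $K_i$ of $G_i$ for each $i$. If $\bet_k(H)$ is finite, then $H$ has finite index in $G$.
\end{cor}

\begin{proof}
By the K\"unneth formula \cite[Theorem 6.54(5)]{Luc02}, we have $\bet_k(G)>0$, and a product of $m$ infinite groups has zero $L^2$-Betti numbers below degree $m$. Join $N=K_1\times\dots\times K_k$ to $G$ by running through the series of one factor at a time. Each step has the form $K\times P\leq L\times P$, where $K$ is s-normal in $L$ and $P$ is a product of $k-1$ infinite groups.

The stabilizer of $j+1$ cosets has the form $L_\omega\times P$. For $j=1$ the group $L_\omega$ is infinite, so $\bet_{k-1}(L_\omega\times P)=0$. For $2\leq j\leq k$ we have $k-j<k-1$, so $\bet_{k-j}(L_\omega\times P)=0$ as well. Thus $\Sigma_k$ vanishes at each step, and Theorem \ref{thm:general} gives $|G:H|\,\bet_k(G)\leq\bet_k(H)<\infty$.
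\end{proof}

\begin{rem}
Let $F_2$ be the free group on $a$ and $b$. It shows that three natural weakenings of our hypotheses fail.
\begin{enumerate}[label=(\roman*)]
\item No degree can be omitted from the hypothesis on $N$ in Theorem \ref{thm:hillman}, and no value of $j$ can be omitted from $\Sigma_k$. For $1\leq j\leq k$, take $G=F_2^k$ and $N=H=F_2^{k-j}$. Then $\bet_k(G)=1$, while $\bet_i(N)=0$ for all $i\neq k-j$.
\item It is not enough that $H\cap gHg^{-1}$ be infinite for $g$ in a generating set. The subgroup $H=\langle a,bab^{-1}\rangle$ of $F_2$ has this property and has infinite index, yet $\bet_1(H)=\bet_1(F_2)=1$.
\item Ascending series cannot be replaced by descending ones. Let $\gamma_n(F_2)$ be the lower central series. Each subgroup $\langle a\rangle\gamma_{n+1}(F_2)$ is normal in $\langle a\rangle\gamma_n(F_2)$, and their intersection is the infinite cyclic group $\langle a\rangle$.
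\end{enumerate}
\end{rem}

\subsection{Arbitrary characteristic}

We finish with a setting in which the case $N\leq H$ of Theorem \ref{thm:hillman} has a purely algebraic proof, in the spirit of \cite[Section 5]{SP25}. Let $\F$ be a field and $\D$ a division ring containing $\F[G]$ and generated by it. For $K\leq G$, let $\D_K$ be the division subring generated by $\F[K]$. We assume that $\D$ is \emph{Linnell}, that is, multiplication $\D_K\otimes_{\F[K]}\F[G]\to\D$ is injective for every $K\leq G$. For a bi-orderable group, Mal'cev--Neumann series provide such a $\D$ over every field. Put
\[
b_i^\D(K)=\dim_{\D_K}H_i(K,\D_K).
\]

\begin{thm}
Let $N\leq H\leq G$, with $N$ ascendant in $G$ and $|G:H|$ infinite. If $b_i^\D(N)=0$ for $0\leq i\leq k-1$ and $b_k^\D(H)$ is finite, then $b_k^\D(G)=0$.
\end{thm}

\begin{proof}
Let $(N_\alpha)_{\alpha\leq\gamma}$ be an ascending series from $N$ to $G$ with normal steps, and let $V=H_k(G,\D)$. For $K\leq G$ put $R_K=\sum_{g\in G}\D_Kg\cong\D_K\otimes_{\F[K]}\F[G]$. Let $V_K\subseteq V$ be the image of $H_k(G,R_K)\cong H_k(K,\D_K)$. It is a $\D_K$-subspace of dimension at most $b_k^\D(K)$, and it increases with $K$. We need two facts about it.

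First, if $g$ normalizes $K$, then $gR_K=R_K$, and so $gV_K=V_K$.

Second, if $|K:K\cap H|$ is finite, then $V_K\subseteq V_H$. Indeed, let $K_0$ be the core of $K\cap H$ in $K$. The ring $\sum_{g\in K}\D_{K_0}g$ is a domain of finite dimension over $\D_{K_0}$. So it is a division ring and equals $\D_K$, whence $R_K\subseteq R_H$.

We have $H_i(N,\D)=\D\otimes_{\D_N}H_i(N,\D_N)$. By the Lyndon--Hochschild--Serre spectral sequence and transfinite induction, $H_i(N_\alpha,\D)=0$ for $i<k$, and $H_k(N,\D)\to H_k(N_\alpha,\D)$ is onto, for all $\alpha$. In particular, $V_N$ spans $V$ over $\D$.

Suppose that $V\neq0$, and choose a non-zero $v\in V_N$. We show by induction that $|N_\alpha:N_\alpha\cap H|\leq b_k^\D(H)$ for all $\alpha$. This holds for $\alpha=0$ because $v\in V_H$, and the bound passes to limit ordinals. If it holds for $\alpha$, the two facts give
\[
N_{\alpha+1}v\subseteq V_{N_\alpha}\subseteq V_H.
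\]
If $g_1,\dots,g_n\in N_{\alpha+1}$ lie in distinct right cosets of $H$, they are left $\D_H$-linearly independent by the Linnell property. Since $v$ is a non-zero vector in a $\D$-vector space, so are $g_1v,\dots,g_nv\in V_H$. Hence $n\leq b_k^\D(H)$, which is the bound for $\alpha+1$. For $\alpha=\gamma$, the bound contradicts the assumption that $H$ has infinite index.
\end{proof}

\end{document}
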